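# A Constant-Competitive Algorithm for the Byzantine Secretary Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Byzantine secretary problem, green items arrive at random times and red items arrive at times chosen by an adversary. The colors are hidden. The goal is to select an item at least as good as the second-best green item. The best known success probability was Ω(1/log n), and the best known competitive ratio for expected value was O(log\* n). We give a comparison-based algorithm that succeeds with constant probability, which settles both versions up to the value of the constant.

For matroids of rank r, we obtain competitive ratio O(1) for uniform matroids, O(log log r) for partition matroids, and O((log log r)²) in general. We also prove a matching Ω(log log r) lower bound for partition matroids. Thus the Byzantine analogue of the matroid secretary conjecture is false.

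## 1. Introduction

### The model

We use the model of Bradac, Gupta, Singla and Zuzic [3]; see also Kesselheim and Molinaro [8]. An adversary chooses values v(e) ≥ 0 for n items, colors each item red or green, and fixes the arrival times of the red items in [0,1]. Each green item then receives an independent uniform arrival time in [0,1].

The algorithm knows n. It sees each item's identity, value and arrival time, but not its color, and must accept or reject it immediately. The accepted set must be independent in a known loopless matroid of rank r.

Let g₁, g₂, … be the green items in nonincreasing order of value. Competing with g₁ is impossible [3], so the standard benchmark is

$$V^*=\max\{v(O): O \text{ is an independent set of green items},\ g_1\notin O\}.$$

An algorithm is *ρ-competitive* if its expected value is at least V\*/ρ. For a single item, V\* = v(g₂). The stronger *probability version* asks for the chance of accepting an item of value at least v(g₂).

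### Previous work and new results

The best previous bounds I know of are due to [3] and to Argue, Gupta, Molinaro and Singla [2]. They leave open whether a constant is achievable, even for one item.

| Problem | Previous best | This paper |
|---|---|---|
| One item, success probability | Ω(1/log n) [2] | **Ω(1)** |
| One item, competitive ratio | O(log\* n) [2] | **O(1)** |
| Uniform matroids | 1+ε if r ≥ poly(ε⁻¹ log n) [3] | **O(1) for every r** |
| Partition matroids | O((log log n)²) [3] | **Θ(log log r)** |
| General matroids | O(log n) [3] and O((log\* n)² log r) [2] | **O((log log r)²)** and **Ω(log log r)** |

**Theorem 1.** There is an online algorithm that accepts at most one item and, with probability at least c = 1/30000, accepts an item of value at least v(g₂). It uses only comparisons of values, arrival times, and an upper bound n on the number of items.

**Theorem 2.** Uniform matroids of every rank admit an O(1)-competitive algorithm.

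**Theorem 3.** Partition matroids admit an O(log log r)-competitive algorithm. All matroids admit an O((log log r)²)-competitive algorithm.

**Theorem 4.** For every sufficiently large r, there is a partition matroid of rank r with O(r log log r) elements on which every algorithm has competitive ratio Ω(log log r).

Without red items, all matroids admit a constant ratio, as recently proved by Singla [11]; see also [1]. Theorem 4 shows that this fails in the Byzantine model.

### The idea

Dughmi [5], building on [4], reduces the secretary problem to contention resolution among *improving elements*, a notion due to Karger [7]. One sets aside a random sample and keeps the elements that improve on it. The resulting set has little contention, and it contains each optimal element with constant probability.

In the Byzantine model, one large red item in the sample destroys the second property. We repair this by taking improving elements repeatedly, from fine time scales to coarse ones, until a pool of constant expected size remains.

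An unsampled element does not affect which other elements improve on the sample. We can therefore run the construction without g₂ and then ask what would happen to g₂ if it were inserted. Either g₂ is likely to reach the final pool, or the samples that eliminate it supply winning thresholds for a constant fraction of the time. Such "win or learn" dichotomies also appear in [2,3]. The main point here is that the loss does not grow with the number of scales.

For general matroids we also use the device from [5] of labeling elements by discretized weights. All proofs are self-contained.

## 2. Selecting with a short list of thresholds

We first give a multiplicative-weights variant of the robust binary search of [2].

**Procedure Search.** The input is a time interval, an integer d ≥ 1, and a nonempty list Λ of at most 2ᵈ values. Split the interval into 6d equal slots, and give each entry of Λ mass 1.

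In slot i = 1, …, 5d, let zᵢ be a weighted median of Λ. That is, the entries ≤ zᵢ and the entries ≥ zᵢ each carry at least half of the mass. At the end of the slot, update the masses:

- If an item of value at least zᵢ arrived in the slot, set the mass of every entry ≤ zᵢ to zero.
- Otherwise, halve the mass of every entry ≥ zᵢ.

Choose one of these 5d slots uniformly in advance. In that slot, accept the first item whose value reaches the slot's threshold.

**Lemma 5.** Suppose an item g arrives at a uniform time in the interval and all other arrivals are fixed. For every ℓ ∈ Λ with ℓ ≤ v(g), Search accepts an item of value at least ℓ with probability at least 1/(30d).

*Proof.* Consider the run without g. Suppose the mass of ℓ is set to zero in slot i. Then zᵢ ≥ ℓ, and some item in that slot reaches zᵢ. Search succeeds if it chooses slot i and g arrives in the last d slots. This has probability 1/(30d).

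Otherwise, let u be the number of times the mass of ℓ is halved. Each slot multiplies the total mass by at most 3/4, so

$$2^{-u}\le 2^d(3/4)^{5d}\le 2^{-d}.$$

Hence there are at least d slots i in which zᵢ ≤ ℓ and no other item reaches zᵢ. If g arrives in such a slot, that slot's threshold is unchanged, and g is accepted if the slot was chosen. This has probability at least (1/6)·1/(5d). ∎

## 3. One item: proof of Theorem 1

In this section we rescale time to [0,2]. For a set of times A, |A| denotes its length. The maximum of an empty set is −∞.

### 3.1 The sieve

The sieve processes the items that arrive in [0,1). Put

$$b_j=2^{j+9},\qquad \lambda_0=1,\qquad \lambda_j=\lambda_{j-1}/b_j,\qquad \sigma=\sum_{j\ge3}1/b_j=2^{-11}.$$

Partition [0,1) into half-open intervals of length $\lambda_j$, called *j-cells*. These partitions are nested. Let J ≥ 3 be the least integer with $n\lambda_J\le\sigma$. For a cell T, let m(T) be the largest value arriving in T.

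There are rounds j = J, J−1, …, 3. In round j, the (j−2)-cells are called *blocks* and the (j−3)-cells are called *frames*. A block contains $b_j^2/2$ j-cells, and a frame contains $b_{j-2}$ blocks.

Round j makes the following random choices. All choices, within and across rounds, are independent.

- A *sample* $S_j$ contains each item with probability $1/b_j$.
- A *marked set* $Z_j$ contains each item with probability $1/b_j^3$.
- In each block, one uniformly random j-cell is designated a *test*.

Start with the pool $P_J=\emptyset$. Round j constructs $P_{j-1}$ from $P_j$. Its *pivots* are $Q_j=P_j\cap Z_j$. For every j-cell T, whether or not it is a test, define

$$\theta(T)=\max\{v(y): y\in Q_j,\ y\text{ arrives before the block containing }T,\ v(y)\le m(T)\}.$$

An item x belongs to $P_{j-1}$ if at least one of the following holds.

**(I) It improves on the sample.** We have $x\notin S_j$, and v(x) is strictly larger than the value of every item of $S_j$ in x's j-cell.

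**(II) It passes a test.** We have $x\in P_j$, and some round-j test T in a later block of x's frame satisfies θ(T) < v(x) ≤ m(T).

Thus (II) keeps the items that improve on the pivots once values above m(T) are disregarded.

**Lemma 6.** Each θ(T) can be computed by the end of T, and P₂ can be computed by time 1. For every fixed arrival sequence,

$$\mathbb E|P_2|\le 3\cdot2^{45},\qquad \lambda_j\,\mathbb E|Q_j|\le 12/b_j\quad(3\le j\le J).$$

*Proof.* We show by downward induction that membership of x in $P_j$ is known by the end of x's (j−2)-cell. This is trivial for j = J. If it holds for j, then θ(T) is known by the end of each j-cell T. Conditions (I) and (II) are then decided by the end of x's frame, which is the claim for j−1.

For the size bounds we use a simple fact. If the entries of a fixed list are sampled independently with probability p, the expected number of entries before the first sampled one is at most 1/p. If none is sampled, we count the whole list.

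List the items of a j-cell by nonincreasing value. Those satisfying (I) precede the first member of $S_j$. Summing over cells, (I) contributes at most $b_j/\lambda_j$ items in expectation.

Next condition on $P_j$ and the round-j tests, which are independent of $Z_j$. For a test T, list by nonincreasing value the items of $P_j$ that arrive before T's block and have value at most m(T). Those that pass T precede the first member of $Z_j$. There are $1/\lambda_{j-2}$ tests, so (II) contributes at most $b_j^3/\lambda_{j-2}=2b_j/\lambda_j$ items in expectation.

Hence $\mathbb E|P_{j-1}|\le 3b_j/\lambda_j$. Since $b_3=2^{12}$ and $\lambda_3=2^{-33}$, the first bound follows. For the second, $Q_J$ is empty, and for j < J,

$$\lambda_j\,\mathbb E|Q_j|\le\frac{\lambda_j}{b_j^3}\cdot\frac{3b_{j+1}}{\lambda_{j+1}}=\frac{3b_{j+1}^2}{b_j^3}=\frac{12}{b_j}.\qquad∎$$

### 3.2 The algorithm

For a j-cell T, let $T^+=T+\lambda_j$ be the interval of the same length immediately after it. The algorithm runs the sieve and follows one of two rules, chosen by a fair coin.

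**Rule A.** Choose τ uniformly in [0,2). Let Θ(τ) be the maximum of θ(T) over all j-cells T, for 3 ≤ j ≤ J, with τ ∈ T⁺. Accept the first item after time τ of value at least Θ(τ).

**Rule B.** Wait until time 1. If $1\le|P_2|\le2^{50}$, run Search on [1,2] with d = 50, using the values of P₂ as the list.

By Lemma 6, both rules can be executed online.

### 3.3 Analysis

Condition on the arrival times of all green items other than g₁ and g₂, and regard those items as red. Put L = v(g₂).

The *reference run* is the sieve applied to the red items alone. With respect to this run, call a j-cell T

- *heavy* if m(T) ≥ L;
- *covered* if θ(T) ≥ L.

Heaviness does not depend on the sieve's random choices, and every covered cell is heavy. Let $B_j$ be the union of the covered j-cells, and put

$$B=\bigcup_{j=3}^J B_j,\qquad \beta=\mathbb E|B|.$$

We show that Rule A works when β is large and Rule B works when β is small.

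**Lemma 7.** Rule A accepts an item of value at least L with probability at least (β/2 − 24σ)/8.

*Proof.* With probability 1/4, both g₁ and g₂ arrive in [1,2]. Condition on this, so that the sieve coincides with the reference run.

Let B⁺ be the union of T⁺ over all covered cells T. If we extend each connected component of B⁺ to the left by its own length, the result contains B. Hence |B⁺| ≥ |B|/2.

For a pivot y, let t(y) be the last arrival time in [0,2] of a red item of value at least v(y). Define

$$U=\bigcup_{j=3}^J\ \bigcup_{y\in Q_j}\,[\,t(y),\ t(y)+2\lambda_j).$$

By Lemma 6, $\mathbb E|U|\le24\sigma$.

Suppose τ ∈ B⁺ ∖ U. Then Θ(τ) = θ(T) = v(y) ≥ L for some j-cell T with τ ∈ T⁺ and some $y\in Q_j$. Since m(T) ≥ v(y), we have $t(y)>\tau-2\lambda_j$. Since τ ∉ U, this forces t(y) > τ. So an item reaching the threshold is still to come, and Rule A accepts an item of value at least L.

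The probability that τ ∈ B⁺ ∖ U is at least (β/2 − 24σ)/2. ∎

**Lemma 8.** Conditioned on g₂ arriving in [0,1) and g₁ arriving in [1,2],

$$\Pr[g_2\in P_2]\ge1-7\sigma-8\beta.$$

*Proof.* Let s be the arrival time of g₂. Couple the actual run with the reference run by using the same tests and the same random choices for red items. Then s is uniform in [0,1) and independent of the reference run.

When the j-cell of s is heavy, let $T_j(s)$ be the first heavy round-j test in a later block of the frame of s, if there is one. Consider four bad events.

- **E₁:** For some j, either $g_2\in S_j\cup Z_j$ or s lies in a round-j test.
- **E₂:** The J-cell of s is heavy.
- **E₃:** For some j, the j-cell of s is heavy and $T_j(s)$ does not exist.
- **E₄:** For some j, the j-cell of s is heavy and $T_j(s)$ exists and is covered.

*Step 1: if no bad event occurs, then g₂ ∈ P₂.* Outside E₁, the item g₂ is never sampled, is never a pivot, and does not affect m(T) for any test T. By downward induction on j, the two runs have the same red items in every pool, the same pivots, and the same m(T) and θ(T) for every test T.

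We now show $g_2\in P_{j-1}$ for j = J, …, 3. If the j-cell of s is not heavy, then g₂ satisfies (I). Outside E₂ this covers the case j = J. If the j-cell of s is heavy, then $g_2\in P_j$ by induction. Outside E₃ and E₄, the test $T=T_j(s)$ exists and satisfies θ(T) < L ≤ m(T). So g₂ satisfies (II).

*Step 2: the events E₁, E₂ and E₃.* Union bounds give

$$\Pr[E_1]\le\sum_{j\ge3}\left(b_j^{-1}+b_j^{-3}+2b_j^{-2}\right)\le2\sigma,\qquad \Pr[E_2]\le n\lambda_J\le\sigma.$$

Fix a round j and one of its frames F. Number the blocks of F in time order as 1, …, p, where $p=b_{j-2}$. Let $h_i$ be the fraction of j-cells in block i that are heavy. For every k ≤ p+1, telescoping gives

$$\sum_{i<k}h_i\prod_{i<l<k}(1-h_l)=1-\prod_{l<k}(1-h_l)\le1.\tag{1}$$

Given s ∈ F, the probability that E₃ occurs in round j is 1/p times the left side of (1) with k = p+1. Therefore

$$\Pr[E_3]\le\sum_{j\ge3}1/b_{j-2}=4\sigma.$$

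*Step 3: the event E₄ in one round.* In the reference run, reveal all samples and marked sets first. Then reveal the tests of rounds J, J−1, …, 3 in that order. Let $\mathcal H_j$ be the information available just before the round-j tests are revealed. It determines $Q_j$, and hence $B_j$.

For a fixed time s, let $K_j(s)$ be the event that the j-cell of s is heavy and $T_j(s)$ exists and is covered. Put

$$\kappa_j(s)=\Pr[K_j(s)\mid\mathcal H_j].$$

For a round-j frame F, let $q_k$ be the fraction of j-cells in its k-th block that are covered. Tests in different blocks are independent, and covered cells are heavy. Using (1),

$$\int_F\kappa_j(s)\,ds=\lambda_{j-2}\sum_k q_k\sum_{i<k}h_i\prod_{i<l<k}(1-h_l)\le\lambda_{j-2}\sum_kq_k=|B_j\cap F|.\tag{2}$$

*Step 4: all rounds together.* A union bound over rounds would lose a factor of J, because the sets $B_j$ may overlap. We use a truncation argument instead, as in Lenglart's inequality [10].

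Put $\Gamma_j(s)=\sum_{i=j}^J\kappa_i(s)$, which is determined by $\mathcal H_j$, and let $\Gamma=\Gamma_3$. For each fixed s,

$$
\begin{aligned}
\Pr\Big[\bigcup_jK_j(s)\Big]
&\le\Pr[\Gamma(s)>1]+\sum_j\Pr[K_j(s)\text{ and }\Gamma_j(s)\le1]\\
&=\Pr[\Gamma(s)>1]+\mathbb E\sum_j\kappa_j(s)\,\mathbf 1[\Gamma_j(s)\le1]\\
&\le2\,\mathbb E\min\{1,\Gamma(s)\}.
\end{aligned}\tag{3}
$$

The last step holds because the sum inside the expectation is a partial sum of Γ(s) that does not exceed 1.

Now fix an outcome of the reference run. Bound min{1,Γ} by 1 on B and by Γ outside B. By (2),

$$\int_0^1\min\{1,\Gamma(s)\}\,ds\le|B|+\sum_j\ \sum_{\substack{F\text{ a round-}j\text{ frame}\\F\not\subseteq B}}|B_j\cap F|.\tag{4}$$

Each time t ∈ B is counted at most three times in the double sum. To see this, let i be the least index with $t\in B_i$. For j ≥ i+3, the round-j frame of t lies inside the i-cell of t, which lies inside B. So only j ∈ {i, i+1, i+2} can count t.

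The right side of (4) is therefore at most 4|B|. Integrating (3) over s gives Pr[E₄] ≤ 8β. Adding the four bounds proves the lemma. ∎

**Proof of Theorem 1.** If β ≥ 1/16, Lemma 7 shows that Rule A succeeds with probability at least (1/32 − 24σ)/8 > 2⁻⁹.

Suppose β < 1/16. With probability 1/4, g₂ arrives in [0,1) and g₁ arrives in [1,2]. Condition on this. By Lemma 8, Lemma 6 and Markov's inequality,

$$\Pr\big[g_2\in P_2\text{ and }|P_2|\le2^{50}\big]\ge1-7\sigma-\tfrac12-\tfrac3{32}>\tfrac25.$$

The arrival time of g₁ is uniform in [1,2] and independent of P₂. Apply Lemma 5 with g = g₁ and ℓ = L. Rule B then succeeds with overall probability at least (1/4)(2/5)(1/1500) = 1/15000.

In either case, the appropriate rule is chosen with probability 1/2. ∎

By rescaling time, the algorithm can be run on any interval. If two items of value at least z arrive at independent uniform times in that interval, and all other arrivals are fixed, it accepts a value of at least z with probability at least c.

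## 4. Uniform matroids: proof of Theorem 2

For every i ≥ 0 with $2^{i+1}\le r+1$, divide [0,1] into $2^i$ equal intervals and run a copy of the single-item algorithm on each. Accept an item if some copy accepts it. There are at most r copies, so the accepted set is feasible.

Fix z > 0, and suppose the benchmark set contains q ≥ 1 items of value at least z. Including g₁, at least q+1 green items have value at least z. Let $u=2^i$ be the largest power of two with 2u ≤ q+1. The algorithm uses the division into u intervals, and u > q/4.

Fix 2u green items of value at least z. The number that land in a given one of the u intervals is binomial with mean 2. It is at least 2 with probability at least 1/2, since an integer mean of a binomial distribution is also a median.

When this happens, condition on which items land in the interval, choose two of the fixed green items there, and condition on all other arrival times. The interval's copy accepts a value of at least z with probability at least c.

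The u intervals are disjoint, so the expected number of accepted items of value at least z is at least cu/2 ≥ cq/8. Integrating over z gives expected value at least cV\*/8. ∎

## 5. Partition and general matroids: proof of Theorem 3

### 5.1 Reduction to few labels

In the *d-bit problem*, a subset of the ground set arrives in the Byzantine model. Each arriving item has a weight w(e) in a known list Λ of 2ᵈ positive numbers. An algorithm has *ratio* ρ ≥ 1 if its expected weight is at least w(O)/ρ for every independent set O of green items. No green item is excluded from this benchmark.

**Lemma 9.** Let d = ⌈log₂(2 + log₂ r)⌉. If the d-bit problem on a matroid has an algorithm of ratio ρ, then the Byzantine secretary problem on that matroid has a (32ρ/c)-competitive algorithm.

*Proof.* Simulate the single-item algorithm on [0,1/2). Let X be the value it selects, or 0 if it selects nothing. According to a fair coin tossed in advance, do one of the following.

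- Accept the selected item and stop.
- Accept nothing before time 1/2. If X > 0, run the d-bit algorithm on [1/2,1] with $\Lambda=\{X2^{-i}:0\le i<2^d\}$. Here w(e) is the largest entry of Λ that is at most v(e). Items below every entry are ignored.

Let L = v(g₂). We may assume L > 0, since otherwise V\* = 0. Let O be the benchmark set with g₂ removed, so that L + v(O) ≥ V\*. Let O′ consist of the items of O that arrive in [1/2,1].

Condition on the first half of the input and on the simulation, and suppose X ≥ L. The remaining green items have independent uniform times in [1/2,1]. Every e ∈ O′ has v(e) ≤ X, so either w(e) ≥ v(e)/2 or v(e) < X/r. Giving ignored items weight zero, we get w(O′) ≥ (v(O′) − X)/2. Averaged over the coin, the expected value is at least

$$\frac X2+\frac{v(O')-X}{4\rho}\ge\frac{L+v(O')}{4\rho}.$$

Now condition only on the arrival times of all items other than g₁ and g₂, which determine O′. With probability 1/4, both g₁ and g₂ arrive in the first half. So X ≥ L with probability at least c/4. The overall expected value is therefore at least

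$$\frac c4\cdot\frac{L+v(O)/2}{4\rho}\ge\frac{cV^*}{32\rho}.\qquad∎$$

### 5.2 Partition matroids

If every part has capacity one, run Search separately in each part with the list Λ. For e ∈ O, condition on all other arrival times and apply Lemma 5 with g = e and ℓ = w(e). The part containing e yields expected weight at least w(e)/(30d).

For general capacities, split each part of capacity k into k parts of capacity one, assigning its elements independently and uniformly. Each e ∈ O is the only member of O in its new part with probability at least $(1-1/k)^{k-1}\ge1/3$. So the d-bit problem has ratio 90d. Lemma 9 now gives the first half of Theorem 3.

### 5.3 General matroids

We run a binary search on the labels while splitting the matroid into minors. Running greedy algorithms on minors associated with weight classes is familiar from the work of Lachish [9] and of Feldman, Svensson and Zenklusen [6].

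**Lemma 10.** On every matroid, the d-bit problem has an algorithm of ratio 2(d+1)(2d+1).

*Proof.* Label the entries of Λ in increasing order by the strings of {0,1}ᵈ in lexicographic order. Each item inherits the label of its weight. Divide [0,1/2) into d equal slots, and let [1/2,1] be slot d+1.

For a binary string u of length less than d, let $z_u$ be the smallest weight whose label begins with u1. For u of length d, let $z_u$ be the weight labeled u.

*The algorithm.* We define a minor $N_u$ for each string u of length at most d, starting with the whole matroid for the empty string. In slot t, do the following for every u of length t−1.

1. Call an item *eligible* if it arrives in slot t, lies in $N_u$, and has weight at least $z_u$. Greedily, in arrival order, build a maximal set $A_u$ of eligible items that is independent in $N_u$.
2. If t ≤ d, then at the end of the slot put
$$C_u=\operatorname{span}_{N_u}(A_u),\qquad N_{u1}=N_u|C_u,\qquad N_{u0}=N_u/C_u.$$

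Let $A^t=\bigcup_{|u|=t-1}A_u$. The union of an independent set of N|C and an independent set of N/C is independent in N. By induction, each $A^t$ is independent in the original matroid. The algorithm chooses t uniformly from {1, …, d+1} in advance, simulates the earlier slots, and accepts $A^t$.

*Analysis.* Fix an independent green set O. We construct sets $O=O_1\supseteq\dots\supseteq O_{d+1}$, where $O_t$ is determined by the arrivals before slot t. They satisfy two invariants:

- No item of $O_t$ arrives before slot t.
- For each u of length t−1, the items of $O_t$ whose labels begin with u form an independent set of $N_u$.

For t ≤ d and |u| = t−1, let $H_u^0$ and $H_u^1$ be the items of $O_t$ whose labels begin with u0 and u1, respectively. We obtain $O_{t+1}$ by three kinds of deletion.

**(a)** Delete $H_u^1\setminus C_u$. What remains of $H_u^1$ is independent in $N_{u1}$.

To bound the loss, condition on the arrivals before slot t, fix $e\in H_u^1$, and condition on the times of all other items. If e is deleted here, it is not spanned in $N_u$ by the other eligible items. Whenever it is not so spanned, e joins $A_u$ if it arrives in slot t, which has conditional probability at least 1/(2d). Hence

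$$\Pr[e\text{ is deleted by (a) in slot }t]\le2d\,\Pr[e\in A^t].$$

The expected weight deleted, over all u, is at most $2d\,\mathbb E\,w(A^t)$.

**(b)** Extend $A_u$ to a basis of $A_u\cup H_u^0$ in $N_u$, and delete the items of $H_u^0$ that were not added. The added items form an independent set of $N_{u0}$. Since $H_u^0$ is independent in $N_u$, at most $|A_u|$ items are deleted, each of weight less than $z_u$. The weight deleted, over all u, is at most $w(A^t)$.

**(c)** Delete the remaining items that arrived in slot t. Over all t ≤ d, this loses expected weight at most w(O)/2.

These deletions preserve both invariants. Every item of $O_{d+1}$ arrives in the last slot and is eligible in the minor indexed by its label. So for |u| = d, the set $A_u$ is at least as large as the set of items of $O_{d+1}$ labeled u. Thus $w(A^{d+1})\ge w(O_{d+1})$. Altogether,

$$w(O)\le\frac{w(O)}2+(2d+1)\sum_{t=1}^{d+1}\mathbb E\,w(A^t).$$

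Choosing t uniformly gives the stated ratio. ∎

Lemmas 9 and 10 complete the proof of Theorem 3.

## 6. The lower bound: proof of Theorem 4

We construct a random instance on one part, in which the single green item looks like the next red item. We then take so many independent copies that removing the best green item hardly changes the benchmark.

Let D = ⌊(log₂ log₂ r)/5⌋ and m = 4D+1. For large r, we have D ≥ 2 and $r\ge D^{2^m}$. The matroid has r parts of capacity one. Each part contains one green item and D red items, and the parts are generated independently.

**Labels and values.** A label is a string x ∈ {0,1}ᵐ, read as an integer with the most significant bit first. Its value is $D^x$. There is also a dummy label of value zero. The green label X has distribution

$$\Pr[X=x]=D^{-x}/Z,\qquad Z=\sum_{x=0}^{2^m-1}D^{-x}\le2.$$

Parse X from the left into *words* of the form $1^a0$ with a ≥ 0, ignoring any final run of ones. For i = 1, …, D, define the red label $Y_i$ as follows.

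- Suppose the i-th word exists and equals $1^a0$ with a ≥ 1. Let u be the concatenation of the first i−1 words. Then $Y_i$ is $u1^{a-1}0$, padded to length m with fresh uniform bits.
- Otherwise, $Y_i$ is the dummy label.

Every non-dummy $Y_i$ is smaller than X, so every red value is at most $D^X/D$.

**Times and identities.** Draw D independent uniform times, sort them, and give the i-th to the red item labeled $Y_i$. Assign the D+1 items to the elements of the part by a uniformly random bijection. None of this depends on the green arrival time, so the adversary is legal.

**Change of measure.** Let $\mu=\mathbb E[D^X]=2^m/Z\ge1$. Write Pr′ and 𝔼′ for the same experiment with X uniform in one chosen part. For every random variable f, we have $\mathbb E[D^Xf]=\mu\,\mathbb E'[f]$. So an algorithm's expected gain from that part is at most

$$\mu\big(\Pr{}'[\text{it accepts the part's green item}]+1/D\big).\tag{5}$$

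Call a string *regular* if it has at least D zeros among its first 4D bits. By Chebyshev's inequality, Pr′[X is not regular] ≤ 1/D.

**Claim.** For every i ≤ D, every regular string x, and every sequence y of i−1 labels,

$$\Pr{}'[Y_{<i}=y,\ X=x]\le2\Pr{}'[Y_{<i}=y,\ Y_i=x].\tag{6}$$

*Proof.* Let u consist of the first i−1 words of x, and write its i-th word as $1^{a-1}0$ with a ≥ 1. Regularity gives |u| + a ≤ m−1.

The conditional probability of $Y_{<i}=y$ is the same for every value of X that begins with u. Call it π. The left side of (6) is $\pi2^{-m}$.

We have $Y_i=x$ whenever X begins with $u1^a0$ and the padding of $Y_i$ agrees with x. Hence the probability on the right side of (6) is at least

$$\pi\cdot2^{-(|u|+a+1)}\cdot2^{-(m-|u|-a)}=\pi2^{-m-1}.\qquad∎$$

**Bounding the algorithm.** Condition on the algorithm's coins, on all other parts, on the sorted list of the D+1 arrival times in this part, and on the order in which this part's element identities appear. These are independent of this part's labels and of the green item's position among its arrivals. That position is uniform in {1, …, D+1} and independent of the labels.

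The algorithm is now a deterministic stopping rule on the part's label sequence. Let $\mathcal S_i$ be the set of length-i sequences on which it stops exactly at step i. Using (6) for i ≤ D,

$$
\begin{aligned}
\Pr{}'[\text{green is accepted}]
&=\frac1{D+1}\sum_{i=1}^{D+1}\Pr{}'[(Y_{<i},X)\in\mathcal S_i]\\
&\le\frac1D+\frac1{D+1}\Big(1+2\sum_{i=1}^D\Pr{}'[Y_{\le i}\in\mathcal S_i]\Big)\le\frac4D.
\end{aligned}
$$

The last step holds because the events $Y_{\le i}\in\mathcal S_i$ are disjoint. By (5), the algorithm's total expected value is at most 5rμ/D.

The benchmark takes every green item except the largest, so

$$\mathbb E V^*\ge r\mu-D^{2^m-1}\ge r\mu/2.$$

An algorithm that is ρ-competitive on every instance must therefore have ρ ≥ D/10 = Ω(log log r). ∎

## 7. What remains open

The optimal ratios for one item, uniform matroids and partition matroids are now determined up to constant factors. I have not optimized the constants. For general matroids, a gap remains between Ω(log log r) and O((log log r)²).
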